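\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\br}{{\bm\rho}}
\newcommand{\Fr}{\mathbf F_{\!\rho}}
\newcommand{\bD}{\bm\Delta}
\newcommand{\bS}{\bm\Sigma}
\newcommand{\bG}{\bm\Gamma}
\newcommand{\bO}{\bm\Omega}
\newcommand{\bP}{\bm\Psi}
\newcommand{\bL}{\bm\Lambda}
\newcommand{\bxi}{\bm\xi}
\newcommand{\E}{\mathbb E}
\newcommand{\CN}{\mathcal{CN}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Wireless Information Surveillance via General Spoofing Relays:
The Maximum Eavesdropping Rate of MIMO Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A legitimate monitor can act as a spoofing relay and steer the rate of a suspicious link to the largest value that it is able to decode. Zeng and Zhang found the best amplify-and-forward (AF) design when the suspicious source and destination have one antenna each. We remove both restrictions. For Gaussian signaling and any numbers of antennas, we determine the maximum eavesdropping rate over all codebook-independent relay maps, which may be nonlinear or randomized and may have memory and look-ahead. For fixed power splitting ratios, the largest and the smallest rate that the monitor can induce are the values of two explicit convex programs. If the monitor's link is weaker than the suspicious link, the joint design is a single convex program, and AF with Gaussian jamming is optimal. If it is stronger, hybrid analog-digital relaying with look-ahead is optimal, causal relaying is within $\log_2 3$ bits per source antenna, and AF can lose an unbounded factor. For a single-antenna source and destination, the AF design of Zeng and Zhang is optimal among all relay maps, at every power level. We also show that the choice of splitting ratios is NP-hard in general, and that $K^2$ power splitters are sufficient, and sometimes necessary, for $K$ source antennas.
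\end{abstract}

\section{Introduction}
In wireless information surveillance, an authorized monitor tries to decode the messages carried by a suspicious link. A monitor that only listens succeeds when its own channel supports the rate of that link. If the suspicious source adapts its rate to the channel seen by its destination, the monitor can do better by transmitting. For instance, it can jam the destination until the rate becomes decodable \cite{XDZ}.

Zeng and Zhang \cite{ZZ} introduced a more capable monitor, the spoofing relay. It splits its received signal between a decoder and a full-duplex relay, and the relay either strengthens or weakens the suspicious link. Their main result is the jointly optimal choice of the splitting ratios and the relay matrix, under two restrictions: the suspicious source and destination have one antenna each, and the relay performs symbol-by-symbol amplify-and-forward (AF). This leaves two questions. Can a different kind of relay processing give a higher eavesdropping rate? And what is the optimum for a multiple-input multiple-output (MIMO) suspicious link?

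We keep the power splitting architecture of \cite{ZZ}, give every node any number of antennas, and let the relay apply an arbitrary randomized map to blocks of its input. Our contributions are the following.
\begin{itemize}
\item We determine the maximum eavesdropping rate (Theorem~\ref{T:main}). The main step is an exact formula, in the form of a convex program, for the largest rate that a relay can induce at the destination (Theorem~\ref{T:max}). When the monitor's link is the weaker one, the whole problem, including the splitting ratios, is convex.
\item For the antenna configuration of \cite{ZZ}, we prove that the AF solution cannot be improved by nonlinear processing, memory, randomization or look-ahead, for any channel gains and any power (Theorem~\ref{T:siso}). With a multi-antenna destination, the optimum can exceed the AF rate by an arbitrarily large factor.
\item We show that for a stronger monitor the remaining search over the splitting ratios is NP-hard (Theorem~\ref{T:hard}), although bisection suffices for a single-antenna source. We extend the one-splitter theorem of \cite{ZZ} to the sharp count of $K^2$ splitters for $K$ source antennas (Theorem~\ref{T:split}), and we find the optimum when the ratios may vary with time (Theorem~\ref{T:switch}).
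\end{itemize}
One limitation should be noted. For a stronger monitor and a multi-antenna source or destination, our optimal scheme in general looks ahead within a block. For causal relays in that case, we determine the optimum only to within an additive constant.

Work on surveillance after \cite{ZZ} has treated multi-antenna jamming monitors \cite{Zhong} and several spoofing relays aided by a jammer \cite{Moon}, among other setups. These papers optimize linear processing, and we know of no earlier exact result for general relay maps. We use several ideas from information theory. Linear processing with Gaussian noise is known to be the most harmful correlated jamming against a Gaussian input \cite{Medard,KBS,SU}, and Theorem~\ref{T:min} is that argument applied to our model. Instantaneous AF is known to meet the cut-set bound of the scalar relay channel above a power threshold \cite{EHM}, which gives the first branch of \eqref{eq:gmax} below. Relays that ignore the source codebook were studied in \cite{SSSK,SES,AZCS}, with digital relay links that do not interfere with the direct signal. Our converse borrows the Fisher information method of \cite{EU,AZCS}. The new difficulty is that the relay signal adds coherently to the direct signal, and we handle it with a joint error matrix for the input and the output of the relay. Our scheme is an instance of hybrid coding \cite{MLK}, analyzed with the likelihood encoder \cite{SCP}. The hardness proof builds on the clique reduction for sparse principal component analysis \cite{MI}.

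Section~\ref{S:model} describes the model, and Section~\ref{S:sol} states the solution. Section~\ref{S:num} works out two examples, and Section~\ref{S:con} concludes. The proofs are in the appendices.

\emph{Notations:} Logarithms are natural unless a base is shown, $h(\cdot)$ is differential entropy, and $[s]^+=\max\{s,0\}$. We write $\preceq$ for the positive semidefinite order, $\m x^n$ for $(\m x_1,\dots,\m x_n)$, and $\CN$ for the circularly symmetric complex Gaussian law. $\Cov(\m a|\m b)$ denotes the (nonrandom) covariance matrix of $\m a-\E[\m a|\m b]$.

\section{System Model and Problem Formulation}\label{S:model}
The suspicious source {\bf S} has $K$ antennas and its destination {\bf D} has $L$. The monitor {\bf E} has $M$ receiving antennas and knows all channels. The source symbols $\m x_i\sim\CN(\m 0,\m I_K)$ are independent and identically distributed (i.i.d.). The channels from {\bf S} to {\bf D} and to {\bf E} are $\m H\in\mathbb C^{L\times K}$ and $\m F\in\mathbb C^{M\times K}$. They include the source power and any fixed precoder. As in \cite{ZZ}, {\bf S} adapts only its rate. All noises below are independent with law $\CN(\m 0,\m I)$.

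\subsection{Passive Eavesdropping}
If {\bf E} is silent, {\bf S} transmits at rate
\[
R_0=\log\det(\m I+\m H^H\m H).
\]
The monitor can decode if $R_0\le\log\det(\m I+\m T)$, where $\m T=\m F^H\m F$. We call the monitor \emph{strong} if this inequality is strict, and \emph{weak} otherwise.

\subsection{Proactive Eavesdropping via a General Spoofing Relay}
Antenna $m$ of {\bf E} sends a fraction $\rho_m$ of its received power to the relay and the rest to the decoder. For $\br\in[0,1]^M$, put $\Fr=\diag(\sqrt{\br})\m F$ and $\m J=\Fr^H\Fr$. The decoder supports the rate
\begin{equation}
R_E(\br)=\log\det(\m I+\m T-\m J).
\end{equation}
The relay observes $\m z_i$ and transmits $\m u_i\in\mathbb C^N$, and {\bf D} receives $\m y_i$, where
\begin{equation}
\m z_i=\Fr\m x_i+\m n_{R,i},\qquad
\m y_i=\m H\m x_i+\m G\m u_i+\m n_{D,i}.
\end{equation}
Under the zero-forcing rule of \cite{ZZ}, $N$ is the dimension of the null space of the monitor's loop channel, and $\m G\in\mathbb C^{L\times N}$ is the channel from {\bf E} to {\bf D} restricted to that space. If self-interference is removed by other means, $\m G$ is the full channel.

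A \emph{strategy} is a block length $n$ together with a conditional law of $\m u^n$ given $\m z^n$ such that $\sum_i\E\|\m u_i\|^2\le nP$, where $P>0$. It induces the suspicious rate
\begin{equation}
R_D=\tfrac1n I(\m x^n;\m y^n).
\end{equation}
This is the rate that random Gaussian codebooks support when the strategy is applied block by block. The strategy does not depend on the source codebook, so it is oblivious in the sense of \cite{SSSK}. It is \emph{causal} if $\m u_i$ depends only on $\m z^i$ and local randomness. It is \emph{AF} if $\m u_i=\m W\m z_i$ for a fixed matrix $\m W$.

\subsection{Problem Formulation}
The eavesdropping rate is $R_D$ if $R_D\le R_E(\br)$, and zero otherwise. We therefore consider
\[
\mathrm{(P1)}:\quad R^\star=\sup_{\br,\ \text{strategy}} R_D
\quad\text{s.t.}\quad R_D\le R_E(\br),
\]
with $R^\star=0$ if the problem is infeasible. The problem solved in \cite{ZZ} is (P1) with $K=L=1$ and AF strategies only.

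\section{Optimal Solution}\label{S:sol}
For fixed $\br$, let $R_{\max}(\br)$ and $R_{\min}(\br)$ be the supremum and the infimum of $R_D$ over all strategies. We find these first and then optimize $\br$. The second moments of a relay are described by the convex set
\[
\mathcal Q_\rho=\{(\m W,\m Q):\ \m W\in\mathbb C^{N\times M},\
\m Q\succeq\m W(\m I+\Fr\Fr^H)\m W^H\}.
\]
Each pair in $\mathcal Q_\rho$ is realized by \emph{AF with jamming},
\begin{equation}\label{eq:lin}
\m u=\m W\m z+\m d,\qquad
\m d\sim\CN\big(\m 0,\ \m Q-\m W(\m I+\Fr\Fr^H)\m W^H\big),
\end{equation}
where $\m d$ is generated independently. Under \eqref{eq:lin}, $\m u$ has covariance $\m Q$ and $\m y$ has covariance
\begin{equation}\label{eq:SD}
\bS_D=\m I+\m H\m H^H+\m G\m Q\m G^H+\m G\m W\Fr\m H^H+\m H\Fr^H\m W^H\m G^H .
\end{equation}

\subsection{Maximum Rate at {\bf D} with Fixed $\br$}
Define
\[
\bxi=\begin{bmatrix}\m n_R\\ \m u-\m W\Fr\m x\end{bmatrix},\quad
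\bS=\begin{bmatrix}\m I&\m W^H\\ \m W&\m Q-\m W\Fr\Fr^H\m W^H\end{bmatrix},\quad
\bG=\begin{bmatrix}\m 0&\m G\end{bmatrix},\quad
\bP=\begin{bmatrix}\Fr\\-\m G^H\m H\end{bmatrix}.
\]
Under \eqref{eq:lin}, $\bxi$ is the part of $(\m z,\m u)$ that is independent of $\m x$, and $\bS$ is its covariance. Also
\begin{equation}\label{eq:v}
\m v\triangleq\m y-(\m H+\m G\m W\Fr)\m x=\bG\bxi+\m n_D ,
\end{equation}
so that $\Cov(\bxi|\m x,\m y)=\Cov(\bxi|\m v)$ equals
\[
\bO=\bS-\bS\bG^H(\m I+\bG\bS\bG^H)^{-1}\bG\bS .
\]
For a matrix $\m 0\preceq\bD\preceq\bO$ with upper left $M\times M$ block $\bD_{11}$, let
\begin{align}
R_1&=\log\det(\m I+\m H^H\m H+\m J-\bP^H\bD\bP),\label{eq:R1}\\
R_2&=\log\det\bS_D+\log\det\bD_{11}.\label{eq:R2}
\end{align}

\begin{theorem}\label{T:max}
For every $\br$, $R_{\max}(\br)$ is the value of the convex program
\[
\mathrm{(P2)}:\quad\max_{\m W,\m Q,\bD}\ \min\{R_1,R_2\}
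\quad\text{s.t.}\quad(\m W,\m Q)\in\mathcal Q_\rho,\quad
\tr\m Q\le P,\quad \m 0\preceq\bD\preceq\bO .
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{A:max}.
\end{IEEEproof}

The matrix $\bD$ measures the uncertainty about the relay's input and output that is left once the source signal and the received signal are known. A small $\bD$ brings $R_1$ close to the rate of a receiver that sees both $\m y$ and $\m z$. The price appears in $R_2$, where $-\log\det\bD_{11}$ is the rate spent on describing the relay noise. AF corresponds to $\m d=\m 0$ and $\bD=\bO$. The general scheme transmits a linear function of $\m z_i$ plus a vector quantization codeword.

\subsection{Minimum Rate at {\bf D} with Fixed $\br$}
The rate induced by \eqref{eq:lin} is
\begin{equation}\label{eq:RL}
R_{\rm lin}=-\log\det\big(\m I-\tilde{\m H}^H\bS_D^{-1}\tilde{\m H}\big),
\qquad\tilde{\m H}=\m H+\m G\m W\Fr .
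\end{equation}

\begin{theorem}\label{T:min}
$R_{\rm lin}$ is a convex function of $(\m W\Fr,\m Q)$, and $R_{\min}(\br)$ is its minimum over $(\m W,\m Q)\in\mathcal Q_\rho$ with $\tr\m Q\le P$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{A:min}.
\end{IEEEproof}

\subsection{Optimal Solution to (P1)}
Put $\m B=[\m b_1,\dots,\m b_M]=\m W\diag(\sqrt\br)$. Then $\m W\Fr=\m B\m F$, and $R_{\rm lin}$ becomes a function of $(\m B,\m Q)$ that does not involve $\br$.

\begin{theorem}[Main theorem]\label{T:main}
Let $K,L,M,N$ and the channel matrices be arbitrary.

(a) For a weak monitor, $R^\star$ is the value of the convex program
\[
\mathrm{(P3)}:\quad
\begin{cases}
\displaystyle\max_{\br\in[0,1]^M,\ \m B,\ \m Q}& R_E(\br)\\
\quad\text{s.t.}& R_{\rm lin}(\m B,\m Q)\le R_E(\br),\qquad \tr\m Q\le P,\\
&\m Q\succeq\m B\m F\m F^H\m B^H+\sum_{m}\m b_m\m b_m^H/\rho_m .
\end{cases}
\]
Here $\rho_m=0$ requires $\m b_m=\m 0$, and the $m$th term is then zero. If (P3) is infeasible, so is (P1). Otherwise the optimum is attained by AF with jamming.

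(b) For a strong monitor,
\begin{equation}\label{eq:strong}
R^\star=\sup_{\br\in[0,1]^M}\min\{R_E(\br),R_{\max}(\br)\},
\end{equation}
with $R_{\max}$ given by (P2). The optimum over causal strategies is at least $R^\star-\min\{K,M\}\log3$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{A:main}.
\end{IEEEproof}

The ratios $\br$ matter only through $\m J$, and $R_{\max}$ is nondecreasing in $\m J$. Indeed, if $\m J'\preceq\m J$, then $\m F_{\!\rho'}=\m C\Fr$ for a contraction $\m C$. The relay can then simulate the input belonging to $\br'$ by adding independent Gaussian noise of covariance $\m I-\m C\m C^H$ to $\m C\m z$. For $K=1$ and any $L,M,N$, the matrix $\m J$ is a scalar. Uniform splitting is then optimal, and \eqref{eq:strong} is solved by bisection with one convex program per step. For general $K$, no efficient method exists unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{T:hard}
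For strong monitors, computing $R^\star$ to within an additive error inverse polynomial in $M$ is NP-hard, even if $L=2$ and $N=1$. The same holds if (P1) is restricted to causal strategies or to AF.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{A:hard}.
\end{IEEEproof}

\subsection{Single-Antenna Source and Destination}
Let $K=L=1$, and put $a=|\m H|^2$, $b=\|\m F\|^2$, $q=P\|\m G\|^2$ and $t=\m J\in[0,b]$. Define
\begin{equation}\label{eq:gmax}
\gamma_\pm(t)=\frac{\big(\sqrt{a(1+t)}\pm\sqrt{qt}\big)^2}{1+t+q},\qquad
\gamma_{\max}(t)=
\begin{cases}a+t,& t(1+t)\le aq,\\ \gamma_+(t),&\text{otherwise.}\end{cases}
\end{equation}
These are the AF signal-to-noise ratios (SNRs) found in \cite{ZZ}. The next theorem supplies the converse for all strategies.

\begin{theorem}\label{T:siso}
For $K=L=1$ and any $M,N$, we have $R_{\max}(\br)=\log(1+\gamma_{\max}(t))$. Moreover $R^\star=\log(1+b-t^\star)$, where
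\begin{itemize}
\item if $b>a$, $t^\star$ is the unique solution of $\gamma_{\max}(t)=b-t$ in $[0,b]$;
\item if $b\le a$, $t^\star$ is the smallest $t\in[0,b]$ with $\gamma_-(t)\le b-t$, and (P1) is infeasible if there is none.
\end{itemize}
Whenever (P1) is feasible, an AF matrix of rank at most one attains $R^\star$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{A:siso}.
\end{IEEEproof}

Thus the optimal value of the AF problem in \cite{ZZ} is the limit for every relay map, causal or not. This includes the power-limited range $t(1+t)>aq$, where AF falls short of the cut-set value $\log(1+a+t)$.

\subsection{Implementation of the Power Splitters}
An antenna needs a power splitter only if $0<\rho_m<1$. The next theorem gives the count of \cite[Theorem~5]{ZZ} when $K=1$.

\begin{theorem}\label{T:split}
The value $R^\star$ is unchanged if at most $K^2$ entries of $\br$ may lie in $(0,1)$. For every $K$, there are channels for which allowing only $K^2-1$ such entries strictly reduces it.
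\end{theorem}

The ratios have so far been constant in time, as in \cite{ZZ}. Suppose instead that a strategy includes a deterministic schedule $\br_1,\dots,\br_n$, so that the decoder supports the rate $\frac1n\sum_iR_E(\br_i)$. Let $\mathcal S\subset\mathbb R^4$ consist of the points $(R_1,R_2,R_E(\br),\tr\m Q)$ with $\br\in[0,1]^M$, $(\m W,\m Q)\in\mathcal Q_\rho$, $\m 0\preceq\bD\preceq\bO$ and $\bD_{11}\succ\m 0$.

\begin{theorem}\label{T:switch}
Scheduling does not change the optimum for a weak monitor. For a strong monitor, the optimum becomes the supremum of $\min\{r_1,r_2,r_3\}$ over the points $(r_1,r_2,r_3,r_4)$ of the convex hull of $\mathcal S$ with $r_4\le P$.
\end{theorem}
\begin{IEEEproof}[Proofs of Theorems~\ref{T:split} and \ref{T:switch}]
See Appendix~\ref{A:split}.
\end{IEEEproof}

\section{Numerical Results}\label{S:num}
We evaluate two examples that have closed forms. In the first, $K=M=1$ and $L=N+1$, with $\m H=[\sqrt a,0,\dots,0]^T$, $\m G=[\m 0\ \ \m I_N]^T$ and $|\m F|^2=b$. Write $t=\m J$, $\delta=\bD_{11}\le1$ and $\beta=(1+P/N)^N$. Since $\m G^H\m H=\m 0$, we have $R_1=\log(1+a+t-t\delta)$. Hadamard's inequality gives $R_2\le\log((1+a)\beta\delta)$, with equality for $\m W=\m 0$, $\m Q=(P/N)\m I$ and $\bD=\diag(\delta,0,\dots,0)$. Equating the two rates yields
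\[
e^{R_{\max}}=1+a+\frac{t(1+a)(\beta-1)}{(1+a)\beta+t}.
\]
This is the compress-and-forward rate, as expected for orthogonal links \cite{SES}, so causal strategies approach it. The best AF relay gives $e^{R_D}=1+a+tP/(1+t+P)$ for every $N$. Equating each expression with $1+b-t$ gives Table~\ref{Tab}. If $b\to\infty$ and then $P\to\infty$, the ratio of $R^\star$ to the AF optimum tends to $N$.

\begin{table}[h]
\centering
\caption{Eavesdropping rate in bps/Hz for $a=3$, $b=1000$, $P=12$}\label{Tab}
\begin{tabular}{l|cccc}
& $N=1$&$N=2$&$N=3$&$N=4$\\\hline
Passive or jamming only&2.00&2.00&2.00&2.00\\
Best AF spoofing relay&3.99&3.99&3.99&3.99\\
Optimum $R^\star$&5.63&7.32&8.20&8.59
\end{tabular}
\end{table}

The second example shows that scheduling can help even when $K=L=1$. Take $a=0$, $q=1$ and $b\to0$. Theorem~\ref{T:siso} gives $R^\star=b/3+o(b)$. Now let the monitor use $\br=\m 1$ and AF at power $P/\tau$ for a fraction $\tau$ of the time, and $\br=\m 0$ and silence otherwise. To first order in $b$, $R_D=\tau b/(1+\tau)$ and the decoder supports $(1-\tau)b$. Taking $\tau$ close to $(\sqrt5-1)/2$ gives an eavesdropping rate of about $0.382\,b$.

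\section{Conclusions}\label{S:con}
We have determined the maximum eavesdropping rate of a power splitting monitor for Gaussian signaling, any numbers of antennas and arbitrary codebook-independent relay maps. Linear processing, with jamming where needed, is optimal for a weak monitor and for a single-antenna source and destination. In the remaining case, hybrid analog-digital relaying is optimal. The exact optimum over causal relays in that case is left open; we have located it to within $\min\{K,M\}\log_23$ bits.

\appendices
\section{Proof of Theorem~\ref{T:max}}\label{A:max}
\subsection{Convexity}
For every matrix $\bL$,
\begin{equation}\label{eq:var}
\bO\preceq(\m I-\bL\bG)\bS(\m I-\bL\bG)^H+\bL\bL^H,
\end{equation}
with equality at $\bL=\bS\bG^H(\m I+\bG\bS\bG^H)^{-1}$. Hence $\bD\preceq\bO$ holds exactly when $\bD$ is dominated by the right side of \eqref{eq:var} for all $\bL$. Each of these constraints is convex, because $\bS$ is matrix concave in $(\m W,\m Q)$. The rates $R_1$ and $R_2$ are built from log-determinants of affine functions, so they are concave. The matrix in \eqref{eq:R1} is at least $\m I$, since under \eqref{eq:lin}
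\[
\bP^H\bO\bP=\Cov(\Fr^H\m n_R+\m H^H\m n_D|\m v)\preceq\m J+\m H^H\m H .
\]
The feasible set is compact, so the maximum exists. We note for later use that $\bD\preceq\bO\preceq\bS$ implies $\bD_{11}\preceq\m I$.

\subsection{Converse}
We use the isoperimetric inequality for entropy \cite{DCT}. It states that a vector $\m w\in\mathbb C^d$ with finite second moment and a smooth positive density $p$ satisfies
\begin{equation}\label{eq:stam}
h(\m w)\ge d\log\frac{\pi e\,d}{\E\|\partial\log p/\partial\m w^*\|^2}.
\end{equation}
The following consequence is of the kind used in \cite{EU,AZCS}.

\begin{lemma}\label{L:fisher}
Let $\m x_i=\hat{\m x}_i+\m e_i\in\mathbb C^K$, $1\le i\le n$, have finite second moments. Suppose that the $\m e_i\sim\CN(\m 0,\m A_i^{-1})$ are independent, and that $\m e^n$ is independent of $(\hat{\m x}^n,\m o)$. Put $\bm\Phi_i=\m A_i-\Cov(\m A_i\m e_i|\m x^n,\m o)$. Then
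\[
h(\m x^n|\m o)\ge\sum_i\log\det(\pi e\,\bm\Phi_i^{-1}).
\]
Equality holds if $n=1$ and $(\hat{\m x}_1,\m o)$ is jointly circularly symmetric Gaussian.
\end{lemma}
\begin{IEEEproof}
Given $\m o$, the law of $\m x^n$ is a convolution with a Gaussian density. Differentiating that density gives
\[
\m s_i\triangleq-\partial\log p(\m x^n|\m o)/\partial\m x_i^*
=\E[\m A_i\m e_i|\m x^n,\m o].
\]
Thus $\E[\m s_i\m s_i^H]=\bm\Phi_i$, which is nonsingular because $\E[\m s_i\m x_i^H]=\m I$. Apply \eqref{eq:stam}, given $\m o$, to $\m w=(\bm\Phi_i^{1/2}\m x_i)_{i\le n}$ with $d=nK$. The denominator in \eqref{eq:stam} has mean $\sum_i\E\|\bm\Phi_i^{-1/2}\m s_i\|^2=d$ over $\m o$. Jensen's inequality gives $h(\m w|\m o)\ge d\log\pi e$, which is the claim. In the Gaussian case, $\m s_1=\m C^{-1}(\m x_1-\E[\m x_1|\m o])$ with $\m C=\Cov(\m x_1|\m o)$. Then $\bm\Phi_1=\m C^{-1}$ and equality holds.
\end{IEEEproof}

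Fix any strategy and set
\[
\m W_i=\E[\m u_i\m z_i^H](\m I+\Fr\Fr^H)^{-1},\qquad\m Q_i=\E[\m u_i\m u_i^H].
\]
The second moment of $\m u_i-\m W_i\m z_i$ is positive semidefinite, so $(\m W_i,\m Q_i)\in\mathcal Q_\rho$. The vector $\m x_i-\Fr^H(\m I+\Fr\Fr^H)^{-1}\m z_i$ is independent of $\m z^n$, and hence of $\m u_i$. Therefore
\begin{equation}\label{eq:mom}
\E[\m u_i\m x_i^H]=\m W_i\Fr,\qquad\E[\m u_i\m n_{R,i}^H]=\m W_i .
\end{equation}
Thus all second moments at time $i$ are those of \eqref{eq:lin} with the pair $(\m W_i,\m Q_i)$. Define $\bxi_i,\m v_i,\bO_i,\bS_{D,i}$ with this pair, and let
\[
\bD_i=\Cov(\bxi_i|\m x^n,\m y^n).
\]
The best linear estimate of $\bxi_i$ from $\m v_i$ is a function of $(\m x^n,\m y^n)$ and has error matrix $\bO_i$. Hence $\m 0\preceq\bD_i\preceq\bO_i$. Let $R_{1,i}$ and $R_{2,i}$ be the values of \eqref{eq:R1} and \eqref{eq:R2} at $(\m W_i,\m Q_i,\bD_i)$.

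Put $\m A=\m I+\m H^H\m H+\m J$ and $\m y_{0,i}=\m H\m x_i+\m n_{D,i}$. Let
\[
\hat{\m x}_i=\E[\m x_i|\m z_i,\m y_{0,i}]=\m A^{-1}(\Fr^H\m z_i+\m H^H\m y_{0,i}).
\]
The errors $\m e_i=\m x_i-\hat{\m x}_i$ are i.i.d.\ $\CN(\m 0,\m A^{-1})$. They are independent of $(\m z^n,\m y_0^n,\m u^n)$, and hence of $(\hat{\m x}^n,\m y^n)$. By \eqref{eq:v},
\begin{equation}\label{eq:score}
\m A\m e_i=\m x_i-\Fr^H\m n_{R,i}-\m H^H\m n_{D,i}
=\m x_i-\m H^H\m v_i-\bP^H\bxi_i .
\end{equation}
So $\Cov(\m A\m e_i|\m x^n,\m y^n)=\bP^H\bD_i\bP$, and Lemma~\ref{L:fisher} with $\m o=\m y^n$ yields
\begin{equation}\label{eq:c1}
I(\m x^n;\m y^n)\le\sum_iR_{1,i}.
\end{equation}
Next, the Gaussian maximum entropy bound gives
\begin{align}
I(\m x^n;\m y^n)&=I(\m x^n,\m z^n;\m y^n)-I(\m z^n;\m y^n|\m x^n)\notag\\
&\le h(\m y^n)-h(\m n_D^n)-h(\m n_R^n)+h(\m n_R^n|\m x^n,\m y^n)
\le\sum_iR_{2,i}.\label{eq:c2}
\end{align}
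By convexity, the average of the triples $(\m W_i,\m Q_i,\bD_i)$ is feasible for (P2). By concavity, its objective value is at least $R_D$.

\subsection{Achievability}
Take an optimal point of (P2) and mix it with the point $(\m 0,\frac{P}{2N}\m I,\epsilon\m I)$, which is feasible for small $\epsilon>0$. By concavity, at an arbitrarily small loss we may assume that $\bS\succ\m 0$, $\bD\succ\m 0$ and $\tr\m Q<P$.

\emph{Step 1: a Gaussian auxiliary vector.}
Let $\m u$ be given by \eqref{eq:lin}. The vector $\m d$ is nondegenerate, because its covariance is a Schur complement of $\bS$. Write $\bxi=(\bxi^{(1)},\bxi^{(2)})$, partition $\bD$ accordingly, and put
\[
\m V=\bD_{21}\bD_{11}^{-1},\qquad\m c^{(1)}=\m u-\m V\m z .
\]
Given $\m x$, knowing $\m c^{(1)}$ is the same as knowing $\bxi^{(2)}-\m V\bxi^{(1)}$. Since $\bO\succeq\bD$, the covariance of $(\bxi^{(1)},\bxi^{(2)}-\m V\bxi^{(1)})$ given $(\m x,\m y)$ dominates the block diagonal matrix $\diag(\bD_{11},\bD_{22}-\m V\bD_{12})$. Schur complements are monotone, so
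\[
\m C\triangleq\Cov(\m n_R|\m x,\m y,\m c^{(1)})\succeq\bD_{11}.
\]
Let $\m c^{(2)}=(\bD_{11}^{-1}-\m C^{-1})^{1/2}\m z+\m n'$ with an independent $\m n'\sim\CN(\m 0,\m I)$, and let $\m c=(\m c^{(1)},\m c^{(2)})$. Then $\Cov(\m n_R|\m x,\m y,\m c)=\bD_{11}$, and therefore
\[
\Cov(\bxi|\m x,\m y,\m c)=
\begin{bmatrix}\m I\\ \m V\end{bmatrix}\bD_{11}
\begin{bmatrix}\m I\\ \m V\end{bmatrix}^H\preceq\bD .
\]
Given $\m z$, the vector $\m c$ is nondegenerate and independent of $(\m x,\m n_D)$. In particular $I(\m c;\m z)<\infty$. The equality case of Lemma~\ref{L:fisher} with $\m o=(\m y,\m c)$, together with \eqref{eq:score}, gives $I(\m x;\m y,\m c)\ge R_1$. Since $\m u=\m V\m z+\m c^{(1)}$ is a function of $(\m z,\m c)$, the chain rule gives
\begin{align*}
I(\m x;\m y,\m c)+I(\m c;\m y)-I(\m c;\m z)
&=I(\m x,\m c;\m y)-I(\m c;\m z|\m x)\\
&=I(\m x,\m z,\m c;\m y)-I(\m z;\m y,\m c|\m x)=R_2 .
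\end{align*}
It now suffices to approach the rate $I(\m x;\m y,\m c)-\kappa$, where $\kappa=[I(\m c;\m z)-I(\m c;\m y)]^+$.

\emph{Step 2: the relay map.}
Below, $p$ denotes the product densities of the Gaussian law of Step~1. Fix $\epsilon>0$ and draw $\lceil e^{n(I(\m c;\m z)+\epsilon)}\rceil$ independent codewords $\m c^n(k)$ from $p(\m c^n)$. Given $\m z^n$, the relay selects an index $\ell$ with probability proportional to $p(\m z^n|\m c^n(\ell))$. It sends $\m u_i=\m V\m z_i+\m c_i^{(1)}(\ell)$, unless this block has energy above $nP$, in which case it sends zero.

Consider also an ideal experiment. There $\ell$ is uniform, $\m z^n$ is drawn from $p(\m z^n|\m c^n(\ell))$, and $(\m x^n,\m n_D^n)$ is drawn from its true conditional law given $\m z^n$. Given the codebook and $\m z^n$, the two experiments have the same conditional law. Their total variation distance is thus the distance between the two laws of $\m z^n$. The soft covering lemma \cite[Section~VII]{Cuff} states that the expectation of this distance over the codebook tends to zero when the codebook rate exceeds $I(\m c;\m z)$. So an event whose probability tends to one in the ideal experiment also has this property in the true one.

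In the ideal experiment, averaged over codebooks, the tuples $(\m c_i(\ell),\m z_i,\m x_i,\m n_{D,i})$ are i.i.d.\ with the law of Step~1 and are independent of the other codewords. As $\tr\m Q<P$, the energy limit is exceeded with vanishing probability, and we may ignore it. Define
\begin{align*}
\mathcal L(\m y^n)&=\big\{k:\ p(\m c^n(k)|\m y^n)\ge e^{n(I(\m c;\m y)-\epsilon)}p(\m c^n(k))\big\},\\
\mathcal A(\m y^n)&=\bigcup_{k\in\mathcal L(\m y^n)}
\big\{\m x^n:\ p(\m x^n|\m y^n,\m c^n(k))\ge e^{n(I(\m x;\m y,\m c)-\epsilon)}p(\m x^n)\big\},
\end{align*}
except that $\mathcal A(\m y^n)=\emptyset$ if $|\mathcal L(\m y^n)|>e^{n(\kappa+3\epsilon)}$. Each $k\ne\ell$ belongs to $\mathcal L$ with probability at most $e^{-n(I(\m c;\m y)-\epsilon)}$. Hence $\E|\mathcal L|\le1+2e^{n(\kappa+2\epsilon)}$, and by Markov's inequality the exception has vanishing probability. By the law of large numbers, the index $\ell$ and the true $\m x^n$ pass both tests with probability tending to one. Thus there are fixed codebooks for which $\Pr\{\m x^n\in\mathcal A(\m y^n)\}\to1$ in the true experiment.

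On the other hand, for every $\m y^n$ the union bound shows that $\mathcal A(\m y^n)$ has measure at most $e^{-n(I(\m x;\m y,\m c)-\kappa-4\epsilon)}$ under $p(\m x^n)$. Apply the data processing inequality for relative entropy to the indicator of $\{\m x^n\in\mathcal A(\m y^n)\}$, under the true joint law and under the product of its marginals. This gives
\[
I(\m x^n;\m y^n)\ge(1-o(1))\,n\,[I(\m x;\m y,\m c)-\kappa-4\epsilon]^+-\log2 .
\]
Letting $n\to\infty$ and then $\epsilon\to0$ proves the theorem.

\section{Proof of Theorem~\ref{T:min}}\label{A:min}
The matrices $\tilde{\m H}$ and $\bS_D$ are affine in $(\m W\Fr,\m Q)$. The matrix $\tilde{\m H}^H\bS_D^{-1}\tilde{\m H}$ is jointly matrix convex in them, and it is strictly below $\m I$ because $\bS_D\succeq\m I+\tilde{\m H}\tilde{\m H}^H$. As $-\log\det$ is convex and decreasing, $R_{\rm lin}$ is convex.

For any strategy, \eqref{eq:mom} shows that the best linear estimate of $\m x_i$ from $\m y_i$ has error matrix $\m I-\tilde{\m H}_i^H\bS_{D,i}^{-1}\tilde{\m H}_i$. From $h(\m x^n|\m y^n)\le\sum_ih(\m x_i|\m y_i)$ and the maximum entropy bound we obtain
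\begin{equation}\label{eq:c3}
I(\m x^n;\m y^n)\ge\sum_iR_{{\rm lin},i},
\end{equation}
where $R_{{\rm lin},i}$ is \eqref{eq:RL} at $(\m W_i,\m Q_i)$. By convexity, $R_D$ is at least the value of $R_{\rm lin}$ at the average pair. That pair is feasible, and \eqref{eq:lin} attains its value.

\section{Proof of Theorem~\ref{T:main}}\label{A:main}
(a) The function $R_E$ is concave, $R_{\rm lin}$ is convex, and $\m b_m\m b_m^H/\rho_m$ is jointly matrix convex. So (P3) is convex. A pair in $\mathcal Q_\rho$ gives a pair $(\m B,\m Q)$ satisfying the last constraint of (P3). Conversely, from such a pair we recover one in $\mathcal Q_\rho$ by taking the $m$th column of $\m W$ to be $\m b_m/\sqrt{\rho_m}$, or zero if $\rho_m=0$. By Theorem~\ref{T:min}, (P3) therefore maximizes $R_E(\br)$ subject to $R_{\min}(\br)\le R_E(\br)$.

Every feasible point of (P1) has $R_{\min}(\br)\le R_D\le R_E(\br)$. Hence its $\br$ is feasible for (P3), and $R_D$ is at most the value of (P3). Now take an optimal point of (P3), which exists by compactness if (P3) is feasible, and multiply the signal \eqref{eq:lin} by $\theta\in[0,1]$. The induced rate is continuous in $\theta$. It equals $R_0\ge R_E(\br)$ at $\theta=0$ and is at most $R_E(\br)$ at $\theta=1$. So some $\theta$ gives $R_D=R_E(\br)$.

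(b) The right side of \eqref{eq:strong} is an upper bound by definition. The choice $\br=\m 0$ shows that it is at least $R_0$, so only vectors $\br$ with $R_E(\br)\ge R_0$ matter. For these, silence is feasible. By concatenating independent copies of a strategy with silent blocks, we obtain a set of rates that contains $R_0$ and is dense in $[R_0,R_{\max}(\br)]$. This proves \eqref{eq:strong}.

For causal strategies we use compress-and-forward \cite{CEG}, \cite[Chapter~16]{EGK}. Let $\m u\sim\CN(\m 0,\m Q)$ be independent of $(\m x,\m z)$, with $\tr\m Q\le P$, and let $\hat{\m z}$ be the output of a Gaussian test channel with input $\m z$. Then every rate below
\begin{equation}\label{eq:cf}
\min\{I(\m x;\m y,\hat{\m z}|\m u),\ I(\m x,\m u;\m y)-I(\m z;\hat{\m z}|\m x,\m u,\m y)\}
\end{equation}
is achievable with a random Gaussian source codebook and a causal relay that does not use that codebook. By Fano's inequality, the supremum of $R_D$ over causal strategies is at least \eqref{eq:cf}.

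Take an optimal point of (P2). Let $r=\operatorname{rank}\Fr\le\min\{K,M\}$ and $\bS_0=\m I+\m H\m H^H+\m G\m Q\m G^H$. Let $\hat{\m z}$ consist of the $r$ coordinates of $\m z$ in an orthonormal basis of the range of $\Fr$, each with added noise of variance $2$. The first term of \eqref{eq:cf} is
\[
\log\det(\m I+\m H^H\m H+\m J/3)\ge R_1-r\log3 .
\]
The second term is $\log\det\bS_0-r\log\frac32$. By \eqref{eq:SD}, $\bS_D-\bS_0=\m X+\m X^H$, where $\m X=\m G\m W\Fr\m H^H$ has rank at most $r$. The quadratic form of $\m X+\m X^H$ vanishes on the kernel of $\m X$, so this matrix has at most $r$ positive eigenvalues. Also
\[
\m X+\m X^H\preceq\m H\m H^H+\m G\m W\Fr\Fr^H\m W^H\m G^H\preceq\bS_0 .
\]
Hence $\det\bS_D\le2^r\det\bS_0$. Since $\bD_{11}\preceq\m I$, the second term of \eqref{eq:cf} is at least $R_2-r\log3$. Concatenation with silent blocks preserves causality, and the claim follows.

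\section{Proof of Theorem~\ref{T:hard}}\label{A:hard}
We reduce from the NP-complete problem of deciding whether a graph on $M$ vertices has a clique of size $k$, where $2\le k<M$. Let $\m Z$ be its adjacency matrix. Start from the unsigned vertex-edge incidence matrix, and append unit columns until every row has $M$ ones. The resulting matrix $\m F_0$ satisfies $\m F_0\m F_0^T=M\m I+\m Z$. Put $\eta=1/(20M^3)$ and $c=M(M-k)$. In polynomial time, find a rational $g$ with
\[
\eta^2(c-4M\eta)\le g^2\le\eta^2(c-3M\eta).
\]
Add one source antenna that {\bf E} does not hear, and set
\[
\m F=\eta\,[\m F_0\ \ \m 0],\qquad
\m H=\begin{bmatrix}\m 0&0\\ \m 0&g\end{bmatrix},\qquad
\m G=\begin{bmatrix}1\\0\end{bmatrix},\qquad P=\eta .
\]
Then $R_0=\log(1+g^2)<\log(1+\eta^2M^2)\le R_E(\m 0)$, so the monitor is strong.

Let $\lambda$ be the largest eigenvalue of $\m J$. In (P2), put $s=\tr(\m I-\bD_{11})\ge0$. Since $\m G^H\m H=\m 0$, we have $R_1\le R_0+\lambda s$. Hadamard's inequality gives $R_2\le R_0+\eta-s$. Considering $s\le\eta$ and $s>\eta$ separately, we find
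\begin{equation}\label{eq:hup}
R_{\max}(\br)\le R_0+\lambda\eta .
\end{equation}
AF at full power along the leading left singular vector of $\Fr$ gives
\begin{equation}\label{eq:hlow}
R_D=R_0+\log\Big(1+\frac{\lambda\eta}{1+\lambda+\eta}\Big)
\ge R_0+\frac{\lambda\eta}{(1+\lambda)(1+\eta)} .
\end{equation}

Suppose that there is a $k$-clique, and let $\br$ be its indicator vector. Then $\lambda=\eta^2(M+k-1)\le\eta$, and
\[
R_E(\br)\ge\log(1+\eta^2c)\ge R_0+2M\eta^3\ge R_0+\lambda\eta .
\]
By \eqref{eq:hup}, the AF strategy is feasible. By \eqref{eq:hlow}, its rate is at least
\begin{equation}\label{eq:yes}
R_0+\eta^3(M+k-1-4M\eta).
\end{equation}

Suppose that there is no $k$-clique. A $k\times k$ principal submatrix of $\m Z$ has trace zero and squared Frobenius norm at most $k(k-1)-2$. By the Cauchy--Schwarz inequality, its largest eigenvalue $\mu$ satisfies $\mu^2k/(k-1)\le k(k-1)-2$. Hence $\mu\le k-1-1/k$, and by interlacing the same holds for smaller submatrices. The function $\lambda$ is convex in $\br$, and the polytope $\{\br\in[0,1]^M:\sum_m\rho_m\le k\}$ has $0/1$ vertices. So $\lambda\le\eta^2(M+k-1-1/k)$ on this polytope.

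Only vectors $\br$ with $R_E(\br)\ge R_0$ matter. For these,
\[
\eta^2M\Big(M-\sum_m\rho_m\Big)\ge R_E(\br)\ge g^2-g^4/2\ge\eta^2(c-5M\eta),
\]
so $\sum_m\rho_m\le k+5\eta$. As $\lambda$ is homogeneous in $\br$, we get $\lambda\le\eta^2(1+5\eta/k)(M+k-1-1/k)$. Then \eqref{eq:hup} gives
\begin{equation}\label{eq:no}
R^\star\le R_0+\eta^3(M+k-1-1/k+5M\eta).
\end{equation}
The value \eqref{eq:yes} exceeds \eqref{eq:no} by at least $\eta^3/(2M)$, so an estimate with error $\eta^3/(8M)$ decides the clique problem. The lower bound used only AF and the upper bound covers all strategies, which proves the theorem for all three classes.

\section{Proof of Theorem~\ref{T:siso}}\label{A:siso}
Write $\Fr=\sqrt t\,\m f$ with $\|\m f\|=1$. After a phase rotation at {\bf D}, we may assume that $\m H=\sqrt a$. For every real $g$ with $g^2\le q/(1+t)$, beamforming along $\m G^H$ gives an admissible AF relay of rank at most one with $\m G\m u=g\,\m f^H\m z$. Its SNR at {\bf D} is
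\begin{equation}\label{eq:afsnr}
(\sqrt a+g\sqrt t)^2/(1+g^2).
\end{equation}
The choice $g=\min\{\sqrt{q/(1+t)},\sqrt{t/a}\}$, with the second entry omitted if $a=0$, gives $\gamma_{\max}(t)$. In the other direction, every pair in $\mathcal Q_\rho$ with $\tr\m Q\le P$ satisfies
\begin{equation}\label{eq:sbound}
\m G\m Q\m G^H\le q,\qquad|\m G\m W\Fr|\le s(t)\triangleq\sqrt{qt/(1+t)},
\end{equation}
because $\m G\m Q\m G^H\ge(1+t)|\m G\m W\m f|^2$.

\emph{The maximum rate.}
Take a feasible point of (P2) with $\bD_{11}\succ\m 0$. Put $\delta=\m f^H\bD_{11}\m f$ and $\delta_0=(1+t)/(1+t+q)$. We will use the identity
\begin{equation}\label{eq:id}
\gamma_+(t)=a+t-\frac{\big(\sqrt{t(1+t)}-\sqrt{aq}\big)^2}{1+t+q},
\end{equation}
which shows in particular that $\gamma_+\le\gamma_{\max}$.

Suppose first that $\delta\le\delta_0$. As $\bD_{11}\preceq\m I$, we have $\det\bD_{11}\le\delta$. By \eqref{eq:sbound},
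\[
e^{R_2}\le\big(1+a+q+2\sqrt a\,s(t)\big)\delta_0=1+\gamma_+(t)\le1+\gamma_{\max}(t).
\]

Suppose next that $\delta\ge\delta_0$. Let $\m k=(\m f,\m 0)\in\mathbb C^{M+N}$ and $\m w=\bD\m k/\sqrt\delta$. Then $\m k^H\m w=\sqrt\delta$, and $\m w\m w^H\preceq\bD\preceq\bO$ by the Cauchy--Schwarz inequality. Let $\bm\Pi$ be the matrix with the two rows $\m k^H$ and $\bG$. Under \eqref{eq:lin}, relation \eqref{eq:v} gives
\[
\bm\Pi\bO\bm\Pi^H=\Cov\big((\m f^H\m n_R,-\m n_D)\,|\,\m v\big)\preceq\m I_2 .
\]
Hence $\delta+|\bG\m w|^2=\|\bm\Pi\m w\|^2\le1$, and
\[
\bP^H\bD\bP\ge|\bP^H\m w|^2=\big|\sqrt{t\delta}-\sqrt a\,\bG\m w\big|^2
\ge\Big(\big[\sqrt{t\delta}-\sqrt{a(1-\delta)}\big]^+\Big)^2 .
\]
The right side is nondecreasing in $\delta$. By \eqref{eq:id}, it equals $a+t-\gamma_{\max}(t)$ at $\delta=\delta_0$. So $e^{R_1}\le1+\gamma_{\max}(t)$. Together, the two cases prove the formula for $R_{\max}$.

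\emph{The case $b>a$.}
The function $\gamma_{\max}$ is continuous, and it is nondecreasing because $R_{\max}$ is. Also $\gamma_{\max}(0)=a<b$. It therefore meets $b-t$ at a unique $t^\star\in[0,b]$, and \eqref{eq:strong} gives $R^\star=\log(1+b-t^\star)$. The AF relay above attains this value.

\emph{The case $b\le a$.}
Suppose that some strategy is feasible at $t$. By Theorem~\ref{T:min}, some admissible pair $(\m W,\m Q)$ has $R_{\rm lin}\le\log(1+b-t)$. By \eqref{eq:sbound}, $|\m G\m W\Fr|=s(t')$ for some $t'\in[0,t]$. Then
\[
b-t'\ge b-t\ge
\frac{|\sqrt a+\m G\m W\Fr|^2}{1+\m G\m Q\m G^H-|\m G\m W\Fr|^2}
\ge\frac{(\sqrt a-s(t'))^2}{1+q-s(t')^2}=\gamma_-(t').
\]
So $t^\star$ exists and $t\ge t'\ge t^\star$, which gives $R^\star\le\log(1+b-t^\star)$. Conversely, suppose that $t^\star$ exists and take $t=t^\star$. The SNR \eqref{eq:afsnr} equals $a\ge b-t^\star$ at $g=0$, and it equals $\gamma_-(t^\star)\le b-t^\star$ at $g=-\sqrt{q/(1+t^\star)}$. An intermediate $g$ gives exactly $b-t^\star$.

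\section{Proofs of Theorems~\ref{T:split} and \ref{T:switch}}\label{A:split}
\emph{Theorem~\ref{T:split}.}
As shown after Theorem~\ref{T:main}, vectors $\br$ with the same $\m J$ give the same rates. The set $\{\br\in[0,1]^M:\m F^H\diag(\br)\m F=\m J\}$ is cut out of the cube by $K^2$ real linear equations. Each of its vertices therefore has at most $K^2$ entries in $(0,1)$.

For sharpness, let $L=M=N=K^2$. Choose the rows $\m f_m^H$ of $\m F$ so that the matrices $\m f_m\m f_m^H$ form a basis of the $K\times K$ Hermitian matrices. Let $\m H=\m F/\sqrt3$, $\m G=\m I$ and $P=M+\tr\m T/3$. By Theorem~\ref{T:max}, the eavesdropping rate at $\br$ is at most
\[
\tfrac12\log\det(\m I+\m T/3+\m J)+\tfrac12\log\det(\m I+\m T-\m J)
\le\log\det(\m I+2\m T/3).
\]
By strict concavity, equality requires $\m J=\m T/3$, that is, $\rho_m=1/3$ for all $m$. The maximum of the left side over the boundary of the cube is thus strictly smaller. With $\rho_m=1/3$ for all $m$, the admissible relay $\m u=\m z$ gives $\m y=2\m H\m x+\m n_R+\m n_D$, so $R_D=R_E(\br)=\log\det(\m I+2\m T/3)$.

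\emph{Theorem~\ref{T:switch}.}
The derivations of \eqref{eq:c1}, \eqref{eq:c2} and \eqref{eq:c3} remain valid when $\br$, and with it $\m A$, depends on $i$. For a weak monitor, average the triples $(\br_i,\m B_i,\m Q_i)$ of a feasible strategy. By \eqref{eq:c3} and convexity, the average is feasible for (P3) and has objective value at least $R_D$.

For a strong monitor, \eqref{eq:c1} and \eqref{eq:c2} give the upper bound. Conversely, take a convex combination of points of $\mathcal S$ with $r_4\le P$. The silent point $(R_0,R_0,R_E(\m 0),0)$ lies in $\mathcal S$. After mixing in a little of it, we can make the weights rational, with common denominator $d$, while keeping $r_4\le P$ and losing arbitrarily little rate. Regard $d$ consecutive symbols as one use of a block diagonal MIMO channel with constant splitting ratios and power $dP$. Assigning the chosen points to the $d$ blocks according to their weights gives a feasible point of (P2) for this channel, with value $d\min\{r_1,r_2\}$. Its decoder supports the rate $dr_3$. Theorem~\ref{T:main}(b) then gives the eavesdropping rate $\min\{r_1,r_2,r_3\}$ per symbol.

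\end{document}
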